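# A short proof of the Dyer–Lehrer classification of reflection subgroups of finite and affine Weyl groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyer and Lehrer gave two parameterisations of the reflection subgroups of an affine Weyl group, and described the isomorphism types in the finite and affine cases. We derive these results from three elementary inequalities. The proof uses only the first facts about finite root systems. It needs no theory of reflection subgroups of Coxeter groups, no alcove geometry and no classification of affine Cartan matrices.

## 1. The classification

Let $\Phi$ be a finite reduced crystallographic root system, possibly reducible, spanning a Euclidean space $V$. Fix positive roots $\Phi_+$. Extend the inner product $(\,,\,)$ to $V\oplus\mathbb R\delta$ so that its radical is $\mathbb R\delta$, and let $\pi$ be the projection onto $V$. Put
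$$\Phi^a=\Phi+\mathbb Z\delta,\qquad \Phi^a_+=\Phi_+\cup(\Phi+\mathbb Z_{>0}\delta).$$
For $\beta\in\Phi^a$ and $x\in V$, put $\beta^\vee=2\beta/|\beta|^2$ and define the isometries
$$s_\beta(v)=v-(v,\beta^\vee)\beta,\qquad t_x(v)=v+(v,x)\delta .$$

For $S\subseteq\Phi^a$, let $W_S$ be the group generated by the $s_\beta$ with $\beta\in S$. The *affine Weyl group* of $\Phi$ is $W^a=W_{\Phi^a}$, and the groups $W_S$ are its *reflection subgroups*. Call $S$ a *subsystem* if $W_SS=S$. The subsystem generated by $S$ is $\langle S\rangle=W_SS$. Call $S$ *obtuse* if $(\alpha,\beta)\le0$ for all distinct $\alpha,\beta\in S$.

Let $\Psi\subseteq\Phi$ be a subsystem with irreducible components $\Psi_i$. Its coweight lattice is
$$P(\Psi)=\{x\in\mathbb R\Psi:(\alpha,x)\in\mathbb Z\text{ for all }\alpha\in\Psi\}.$$
"Long" and "short" always refer to a component. If a component has one root length, its roots are both long and short. For $\alpha\in\Psi_i$, let $k_\alpha$ be $|\alpha|^2$ divided by the squared length of a short root. Then $\Psi_i^\circ=\{\alpha/k_\alpha:\alpha\in\Psi_i\}$ is a scalar multiple of the dual root system $\Psi_i^\vee$.

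An *admissible lattice* for $\Psi$ is a sum $L=\bigoplus L_i$ in which each $L_i$ is
$$0,\qquad m_iP(\Psi_i)\qquad\text{or}\qquad m_iP(\Psi_i^\circ),\qquad\text{with } m_i\in\mathbb Z_{>0}.$$
An *admissible pair* is a pair $(\Psi,X)$, where $X$ is a coset in $P(\Psi)$ of an admissible lattice. Put
$$\Sigma(\Psi,X)=\{\alpha+(\alpha,x)\delta:\alpha\in\Psi,\ x\in X\}.$$

A *completed base* of $\Psi$ is a set $\Pi\cup\{-\theta_i:i\in I\}$. Here $\Pi$ is a base of $\Psi$, the set $I$ indexes some (possibly none) of the components, and $\theta_i\in\Psi_i$ is dominant for $\Pi$.

**Theorem** (Dyer–Lehrer [DL1]).

**(A)** *The map $(\Psi,X)\mapsto\Sigma(\Psi,X)$ is a bijection from admissible pairs to subsystems of $\Phi^a$.*

**(B)** *The maps $\Delta\mapsto\langle\Delta\rangle\mapsto W_\Delta$ are bijections between obtuse subsets of $\Phi^a_+$, subsystems of $\Phi^a$, and reflection subgroups of $W^a$. Via $\Delta=\{\gamma+f(\gamma)\delta:\gamma\in\Gamma\}$, these are parameterised by the pairs $(\Gamma,f)$ in which $\Gamma\subseteq\Phi$ is obtuse and $f:\Gamma\to\mathbb Z_{\ge0}$ is positive on the negative roots in $\Gamma$.*

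**(C)** *Up to isomorphism of Coxeter systems, the groups $W_\Delta$ in (B), with generators $s_\beta$ $(\beta\in\Delta)$, are exactly the following products $\prod W_i$. Take a subsystem $\Psi\subseteq\Phi$, and let each $W_i$ be the Weyl group of $\Psi_i$, the affine Weyl group of $\Psi_i$, or the affine Weyl group of $\Psi_i^\vee$.*

**(D)** *Every obtuse $\Gamma\subseteq\Phi$ is a completed base of $\langle\Gamma\rangle$. For every subsystem $\Psi\subsetneq\Phi$ there are a subsystem $\Psi'$ with $\Psi\subsetneq\Psi'\subseteq\Phi$ and a base $\Pi$ of $\Psi'$ from which a base of $\Psi$ arises in one of two ways:*

- *by deleting a root ($\Psi$ is parabolic in $\Psi'$);*
- *by adjoining $-\theta$, for a dominant root $\theta$ of one component of $\Psi'$, and then deleting a root of that component ($\Psi'$ is an elementary extension of $\Psi$).*

Parts (A) and (B) are the two main parameterisations of [DL1], Theorems 4 and 2 there. Part (C) is Theorem 3, and (D) is Lemma 5 with Theorem 1. The set $\Delta$ in (B) is the *canonical simple system* of [DL1]: positive roots are automatically positively independent, and for crystallographic roots the angle condition imposed there just means obtuse.

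## 2. Earlier proofs, and what is new

The finite classification goes back to Borel–de Siebenthal [BdS] and Dynkin [Dyn]. Part (C) was conjectured and partly proved by Coxeter [Cox], and proved by Dyer [Dye]. Felikson and Tumarkin [FT] classified Euclidean reflection subgroups using Coxeter diagrams.

In [DL1], part (B) is deduced from the general theory of reflection subgroups of Coxeter groups, due to Deodhar [Deo] and Dyer [Dye]. Parts (C) and (D) need, in addition, either the classification of affine Cartan matrices or the Tits representation and the structure theory of affine reflection groups. Part (A) is deduced from (B) and (D) by computing the roots of each subsystem.

The simplest earlier proof of (A) that I know is in the sequel [DL2], which works in Kac–Moody generality. After a translation, it shows that each fibre $\{n:\alpha+n\delta\in\Sigma\}$ is a subgroup of $\mathbb Z$. It then derives divisibility conditions between the fibres, relates their solutions to lattices, and determines these solutions. Later work such as [KV, Hab] also analyses the fibres. The paper [DL2] quotes the theory of canonical simple systems and does not reprove it.

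The statement of the theorem is not new. The contribution here is the proof, which has three steps.

1. **Nearest mirror** (Lemma 1). After a translation, an infinite irreducible subsystem is generated by its finite part and one further root, whose mirror is nearest the origin. This gives (A) with no system of conditions on the fibres to solve.
2. **Nearest point** (Lemma 2). A point of the coset $X$ nearest to a fixed point gives the canonical simple system explicitly. Its existence and its completed-base shape come together, so the hard step in (C) and (D) disappears. This also describes the passage from (A) to (B), which [DL1, Theorem 5] expresses as a composite of four maps using alcove geometry.
3. **A norm inequality** (Lemma 3). This gives uniqueness in (B) and replaces the appeal to the Deodhar–Dyer theory.

Several ingredients have precedents. The initial translation is the one in [DL2], and is essentially the construction of special points in [Bou, V.3.10]. Division with remainder is used within a single fibre in [DL2], and [FT] use a closest mirror in a fixed direction. Lemma 1 minimises over all directions at once. Lemma 2 is suggested by the Voronoi cells of root lattices [CS, Ch. 21]. Lemma 3 adapts the familiar quadratic-form argument for simply laced diagrams. Lemma 4 is a standard inversion count (compare [Dye]).

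The volume, normaliser and counting results of [DL1], and its extension to real parameters, are not treated here.

## 3. Facts used

We use the following properties of a finite root system $\Psi$; see [Hum, §§9.4–10.4].

**(F1)** A vector orthogonal to no root is positive on a unique base. A base $\Pi$ is linearly independent and obtuse, and $\langle\Pi\rangle=\Psi$. Each root is an integer combination of $\Pi$ with coefficients of one sign, and each root belongs to some base. Every $W_\Psi$-orbit of vectors contains a dominant vector.

**(F2)** Suppose $\Psi$ is irreducible. The $W_\Psi$-orbit of any root spans $\mathbb R\Psi$. There are at most two root lengths, and the $k_\alpha$ are integers. There is exactly one dominant root of each length, and the long one is the highest root.

For $\alpha,\beta\in\Phi$, direct calculation gives
$$s_{\alpha+a\delta}(\beta+b\delta)=s_\alpha\beta+\bigl(b-(\beta,\alpha^\vee)a\bigr)\delta,\qquad s_{\alpha+m\delta}\,s_\alpha=t_{m\alpha^\vee}.\tag{1}$$
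For $x\in P(\Psi)$, the isometry $t_x$ preserves $\Psi+\mathbb Z\delta$, so it permutes the subsystems contained in that set.

## 4. Proof of (A)

Put $d(\beta+n\delta)=|n|/|\beta|$. This is the distance from the origin to the mirror $\{v\in V:(\beta,v)+n=0\}$. A *nearest root* of a subsystem is a root at which $d$ takes its least nonzero value on that subsystem. Every subsystem not contained in $\Phi$ has one.

**Lemma 1.** *Let $\Psi\subseteq\Phi$ be an irreducible subsystem, and let $\Sigma$ be a subsystem with $\Psi\subsetneq\Sigma\subseteq\Psi+\mathbb Z\delta$. If $\theta+m\delta$, with $m>0$, is a nearest root of $\Sigma$, then $\Sigma=\langle\Psi\cup\{\theta+m\delta\}\rangle$.*

*Proof.* Call the right side $\Sigma_0$, so that $\Sigma_0\subseteq\Sigma$. Let $\beta+n\delta\in\Sigma$. By (F2) there is $\alpha\in W_\Psi\theta$ with $(\beta,\alpha)>0$. Then $\alpha\pm m\delta\in\Sigma_0$, and by (1) the map $t_{m\alpha^\vee}$ preserves both $\Sigma_0$ and $\Sigma$.

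This map adds $m(\beta,\alpha^\vee)$ to $n$. Applying a power of it, we may assume $|n|\le m(\beta,\alpha^\vee)/2$. By Cauchy–Schwarz,
$$\frac{|n|}{|\beta|}\le\frac m{|\alpha|}\cdot\frac{(\beta,\alpha)}{|\alpha||\beta|}\le\frac m{|\theta|}.$$
By minimality, either $n=0$ or equality holds throughout. Equality forces $\beta=\alpha$ and $n=\pm m$. In both cases $\beta+n\delta\in\Sigma_0$. ∎

**The map in (A) is well defined and injective.** Let $L$ be admissible for $\Psi$. For $\alpha\in\Psi_i$, put $n_\alpha=0$, $m_i$ or $m_ik_\alpha$, according to the three choices of $L_i$. By definition,
$$L=\{x\in\mathbb R\Psi:(\alpha,x)\in n_\alpha\mathbb Z\text{ for all }\alpha\in\Psi\}.$$
Each root of $\Psi_i$ or $\Psi_i^\circ$ lies in a base, so $(\alpha,L)=n_\alpha\mathbb Z$. Thus
$$\Sigma(\Psi,L)=\{\alpha+n\delta:\alpha\in\Psi,\ n\in n_\alpha\mathbb Z\}.$$
This is a subsystem, by (1) and the identity $(\beta,\alpha^\vee)k_\alpha=(\alpha,\beta^\vee)k_\beta$. Hence so is $\Sigma=\Sigma(\Psi,a+L)=t_a\Sigma(\Psi,L)$ for $a\in P(\Psi)$. The last two displays show that $\Sigma$ determines the pair:
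$$\Psi=\pi(\Sigma),\qquad a+L=\{x\in\mathbb R\Psi:t_x\Psi\subseteq\Sigma\}.\tag{2}$$

**The map is surjective.** In $\Sigma(\Psi_i,mP(\Psi_i))$, the least nonzero value of $d$ on roots over $\beta$ is $m/|\beta|$. In $\Sigma(\Psi_i,mP(\Psi_i^\circ))$ it is $mk_\beta/|\beta|$, which is proportional to $|\beta|$. Therefore, for $\theta\in\Psi_i$ and $m>0$,
$$\theta+m\delta\ \text{ is a nearest root of }\ \begin{cases}\Sigma(\Psi_i,mP(\Psi_i))&\text{if $\theta$ is long,}\\ \Sigma(\Psi_i,mP(\Psi_i^\circ))&\text{if $\theta$ is short.}\end{cases}\tag{3}$$

Now let $\Sigma$ be any subsystem. By (1), $\Psi=\pi(\Sigma)$ is a subsystem of $\Phi$. For each $\alpha$ in a base $\Pi$ of $\Psi$, choose a root $\alpha+r_\alpha\delta\in\Sigma$, and define $a\in P(\Psi)$ by $(\alpha,a)=r_\alpha$. The subsystem $t_{-a}\Sigma$ contains $\Pi$, so it contains $\Psi$.

Its part over $\Psi_i$ either equals $\Psi_i=\Sigma(\Psi_i,0)$ or has a nearest root $\theta+m\delta$ with $m>0$. In the second case it equals the corresponding subsystem in (3), since by Lemma 1 both are generated by $\Psi_i$ and $\theta+m\delta$. Hence $t_{-a}\Sigma=\Sigma(\Psi,L)$ for an admissible $L$, and $\Sigma=\Sigma(\Psi,a+L)$. ∎

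## 5. Proof of (B)

Fix $p\in V$ with $0<(\alpha,p)<1$ for all $\alpha\in\Phi_+$. Define the linear function $h(v+n\delta)=(v,p)+n$. It vanishes on no root of $\Phi^a$, and $\Phi^a_+$ is the set of roots on which it is positive.

Let $(\Psi,X)$ be admissible, with lattice $L$. Choose $x\in X$ with $|x+p|$ least. For $\alpha\in\Psi$ we have $(\alpha,x+p)=h(t_x\alpha)\ne0$, so $x+p$ is positive on a unique base $\Pi$ of $\Psi$. When $L_i\neq0$, let $\theta_i$ be the dominant root of $\Psi_i$ that is long if $L_i=m_iP(\Psi_i)$ and short if $L_i=m_iP(\Psi_i^\circ)$.

**Lemma 2** (existence). *The set*
$$\Delta=t_x\bigl(\Pi\cup\{m_i\delta-\theta_i:L_i\ne0\}\bigr)\tag{4}$$
*is an obtuse subset of $\Phi^a_+$ that generates $\Sigma(\Psi,X)$.*

*Proof.* The set is obtuse because $\Pi$ is obtuse and the $\theta_i$ are dominant and mutually orthogonal. By (3) and Lemma 1, it generates $t_x\Sigma(\Psi,L)=\Sigma(\Psi,X)$. The roots of $t_x\Pi$ are positive by the choice of $\Pi$.

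For the remaining roots, write $m=m_i$ and $\theta=\theta_i$. By (1), $t_{m\theta^\vee}$ preserves $\Sigma(\Psi,L)$, so $m\theta^\vee\in L$ by (2). The choice of $x$ gives
$$0\le|x-m\theta^\vee+p|^2-|x+p|^2=\frac{4m}{|\theta|^2}\bigl(m-(\theta,x+p)\bigr)=\frac{4m}{|\theta|^2}\,h\bigl(t_x(m\delta-\theta)\bigr).$$
Since $h$ vanishes on no root, $t_x(m\delta-\theta)$ is positive. ∎

**Lemma 3** (uniqueness). *Let $\Delta\subseteq\Phi^a_+$ be obtuse, and put $\Sigma_+=\langle\Delta\rangle\cap\Phi^a_+$. Then every element of $\Sigma_+$ is a sum of elements of $\Delta$. Moreover, $\Delta$ consists of those elements of $\Sigma_+$ that are not sums of two or more elements of $\Sigma_+$.* (Repeated summands are allowed.)

*Proof.* If $\Delta$ is a union of mutually orthogonal subsets, then $\langle\Delta\rangle$ is the union of the subsystems they generate. So for the first claim we may assume that $\Delta$ is connected under non-orthogonality.

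Call a root $\beta$ *good* if $\pm\beta=\sum_{\gamma\in\Delta}c_\gamma\gamma$, where all the numbers $c_\gamma$ and $c_\gamma|\gamma|^2/|\beta|^2$ are nonnegative integers. The elements of $\Delta$ are good. It suffices to show that $s_\alpha\beta$ is good when $\beta$ is good and $\alpha\in\Delta$. We may assume the sign is $+$. Then
$$s_\alpha\beta=u+c\alpha,\qquad u=\sum_{\gamma\ne\alpha}c_\gamma\gamma,\qquad c=c_\alpha-(\beta,\alpha^\vee).$$
Both $c$ and $c|\alpha|^2/|\beta|^2=c_\alpha|\alpha|^2/|\beta|^2-(\alpha,\beta^\vee)$ are integers. If $c\ge0$, we are done.

If $c<0$, the product of these two integers is at least $1$, so $c^2|\alpha|^2\ge|\beta|^2$. Since $(u,\alpha)\le0$,
$$|\beta|^2=|u+c\alpha|^2\ge|u|^2+c^2|\alpha|^2\ge|u|^2+|\beta|^2 .$$
Hence $u$ lies in the radical $\mathbb R\delta$. The set $S=\{\gamma\ne\alpha:c_\gamma>0\}$ is a proper subset of $\Delta$. If it were nonempty, connectedness would give $\gamma'\in\Delta\setminus S$ with $(u,\gamma')<0$, which is impossible. So $u=0$, and $s_\alpha\beta=c\alpha$ is good. This proves the first claim.

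It follows that every element of $\Sigma_+\setminus\Delta$ is a sum of two or more elements of $\Sigma_+$. Suppose that $\gamma\in\Delta$ were such a sum. Then $\gamma=\gamma_1+\dots+\gamma_r$ with $r\ge2$ and $\gamma_j\in\Delta$. Each $\gamma_j$ differs from $\gamma$, because $h(\gamma_j)<h(\gamma)$. So $|\gamma|^2=\sum_j(\gamma,\gamma_j)\le0$, a contradiction. ∎

By (A) and Lemma 2, every subsystem is $\langle\Delta\rangle$ for some obtuse $\Delta\subseteq\Phi^a_+$. By Lemma 3 this $\Delta$ is unique. In particular, **every obtuse subset of $\Phi^a_+$ has the form (4).**

Two roots with the same image under $\pi$ have positive inner product. So $\pi$ is injective on obtuse sets, and it preserves inner products. This gives the description by pairs $(\Gamma,f)$.

Finally, $W_S=W_{\langle S\rangle}$, so every reflection subgroup comes from a subsystem. The next lemma shows that this subsystem is unique, and completes the proof of (B).

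**Lemma 4.** *If $\Sigma$ is a subsystem, $\beta\in\Phi^a_+$ and $s_\beta\in W_\Sigma$, then $\beta\in\Sigma$.*

*Proof.* The set $O=\Phi^a\setminus\Sigma$ is stable under $W_\Sigma$ and under negation. For $w\in W_\Sigma$, put $N(w)=\{\alpha\in O:h(\alpha)>0>h(w\alpha)\}$. This set is finite, since $h(w\alpha)-h(\alpha)$ depends only on $\pi(\alpha)$. The formula
$$\varepsilon(w)=(-1)^{|N(w)|}=\prod_{\{\pm\alpha\}\subseteq O}\operatorname{sgn}\frac{h(w\alpha)}{h(\alpha)}$$
defines a homomorphism on $W_\Sigma$.

Let $\gamma\in\Phi^a_+$ with $s_\gamma\in W_\Sigma$. The involution $\alpha\mapsto-s_\gamma\alpha$ of $N(s_\gamma)$ has the single fixed point $\gamma$ if $\gamma\in O$, and has none otherwise. So $\varepsilon(s_\gamma)=1$ exactly when $\gamma\in\Sigma$. Thus $\varepsilon$ is trivial on the generators of $W_\Sigma$. Hence $\varepsilon(s_\beta)=1$, and $\beta\in\Sigma$. ∎

## 6. Proofs of (C) and (D)

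**Proof of (C).** Write $\Delta$ in the form (4). Conjugation by $t_{-x}$ carries $W_\Delta$ to the group generated by the reflections in $\Pi\cup\{m_i\delta-\theta_i:L_i\neq0\}$. The reflections belonging to $\Psi_i$ preserve $\mathbb R\Psi_i\oplus\mathbb R\delta$ and fix $\Psi_i^\perp$ pointwise. So the group is the direct product of the subgroups $W_i$ that they generate.

If $L_i=0$, then $W_i$ is the Weyl group of $\Psi_i$ with its simple reflections. Otherwise, by (F2), $\theta_i$ is the highest root of $\Psi_i$ or of $\Psi_i^\circ$, according as $L_i$ is $m_iP(\Psi_i)$ or $m_iP(\Psi_i^\circ)$. Rescaling a root does not change its reflection. So, with $m_i\delta$ in the role of $\delta$, the generators of $W_i$ are the standard generators of the affine Weyl group of $\Psi_i$ or of $\Psi_i^\circ\cong\Psi_i^\vee$.

Conversely, every product listed in (C) occurs: take $X=L$, with each $L_i$ equal to $0$, $P(\Psi_i)$ or $P(\Psi_i^\circ)$ as required. ∎

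**Proof of (D).** If $\Gamma\subseteq\Phi$ is obtuse, then $\Gamma+\delta$ is an obtuse subset of $\Phi^a_+$, so it has the form (4). Applying $\pi$ shows that $\Gamma$ is a completed base of $\langle\Gamma\rangle$.

Now let $\Psi\subsetneq\Phi$ be a subsystem with base $B$. The set $\Phi\setminus\Psi$ is nonempty and stable under $W_\Psi$ and negation. By (F1) it contains a root $\alpha$ with $-\alpha$ dominant for $B$. Then $\Gamma=B\cup\{\alpha\}$ is obtuse, so it is a completed base $\Pi\cup\{-\theta_i:i\in I\}$ of $\Psi'=\langle\Gamma\rangle\supsetneq\Psi$.

Since $B$ is linearly independent, $|I|=|\Gamma|-\dim\mathbb R\Gamma\le1$. If $I$ is empty, then $B=\Pi\setminus\{\alpha\}$. If $I=\{i\}$, then $\Gamma\cap\Psi'_i$ is linearly dependent and so contains $\alpha$. In that case $B$ arises from $\Pi\cup\{-\theta_i\}$ by deleting a root of $\Psi_i'$. ∎

## References

[BdS] A. Borel and J. de Siebenthal, *Les sous-groupes fermés de rang maximum des groupes de Lie clos*, Comment. Math. Helv. 23 (1949), 200–221.

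[Bou] N. Bourbaki, *Groupes et algèbres de Lie, Chapitres 4, 5 et 6*, Hermann, 1968.

[CS] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, Springer, 1988.

[Cox] H. S. M. Coxeter, *Finite groups generated by reflections, and their subgroups generated by reflections*, Proc. Cambridge Philos. Soc. 30 (1934), 466–482.

[Deo] V. V. Deodhar, *A note on subgroups generated by reflections in Coxeter groups*, Arch. Math. 53 (1989), 543–546.

[Dye] M. Dyer, *Reflection subgroups of Coxeter systems*, J. Algebra 135 (1990), 57–73.

[DL1] M. J. Dyer and G. I. Lehrer, *Reflection subgroups of finite and affine Weyl groups*, Trans. Amer. Math. Soc. 363 (2011), 5971–6005; arXiv:0909.0321. Numbering follows the arXiv version.

[DL2] M. J. Dyer and G. I. Lehrer, *Root subsystems of loop extensions*, Transform. Groups 16 (2011), 767–781; arXiv:1102.5131.

[Dyn] E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Mat. Sbornik 30(72) (1952), 349–462.

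[FT] A. Felikson and P. Tumarkin, *Reflection subgroups of Euclidean reflection groups*, arXiv:math/0402403.

[Hab] I. Habib, *Maximal root subsystems of affine reflection systems and duality*, arXiv:2411.08749.

[Hum] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

[KV] D. Kus and R. Venkatesh, *Borel–de Siebenthal theory for affine reflection systems*, arXiv:1807.03536.
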